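# High-dimensional mean estimation with missing data: The trade-off between accuracy, samples and time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of a $d$-dimensional Gaussian mean when an $\epsilon$ fraction of the observations may be missing not at random. Earlier work gives an exponential-time estimator with sample size linear in $d$, and polynomial-time estimators that need a large power of $d$. We describe the whole trade-off between these extremes, with the exact constant in the error, both for known and for unknown covariance. A univariate moment problem defines accuracy levels $\rho_k(\epsilon)\sim\log(\frac1{1-\epsilon})/\sqrt{8k}$. For every $1\le t\le d$, we attain error $(1+\eta)\rho_k$ from $\widetilde O(\epsilon^{-2}t(d/t)^{k/2})$ samples in time $\mathrm{poly}(n)e^{\widetilde O(t)}$. Conversely, polynomials of degree $t\ll d$ cannot detect a mean of size $\rho_k$ from $o(\epsilon^{-2}t(d/t)^{(k+1)/2})$ samples. For known covariance, we also give a fully polynomial-time estimator and a statistical query lower bound whose sample exponents agree up to a universal constant for all $\epsilon\in(0,1)$.

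## 1 Introduction

When the chance of recording an observation depends on its value, the recorded data are biased, and the population mean need not be identifiable. The realizable contamination model of Ma, Verchand, Berrett, Wang and Samworth [MVB+24] limits the amount of such missingness but leaves its form arbitrary.

We consider the all-or-nothing version, in which each observation is either a point of $\mathbf R^d$ or the missing symbol $\star$. Given a base distribution $P$, the class $\mathcal R(P,\epsilon)$ consists of the distributions $Q$ on $\mathbf R^d\cup\{\star\}$ with
$$\mathrm dQ=w\,\mathrm dP\ \text{ on }\mathbf R^d,\qquad 1-\epsilon\le w\le1 .$$
Set $\lambda=\log\frac1{1-\epsilon}$. The law $Q_{\mathbf R}$ of a recorded observation satisfies
$$e^{-\lambda}\le \mathrm dQ_{\mathbf R}/\mathrm dP\le e^{\lambda}.\tag{1}$$
The model is preserved by affine maps, including projections. Additional missingness completely at random can be absorbed into $\epsilon$ and $n$ [VPHK26, Lemma 1.2].

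We observe $n$ independent draws from some $Q\in\mathcal R(\mathsf N(\theta,\Sigma),\epsilon)$, with $\epsilon$ known. The loss is $\|\widehat\theta-\theta\|_\Sigma:=\|\Sigma^{-1/2}(\widehat\theta-\theta)\|$. There are two settings:

- **(K)** The covariance is known, and we take $\Sigma=I_d$.
- **(U)** The covariance $\Sigma\succ0$ is arbitrary and unknown.

### 1.1 Contributions

Our starting point is the statistical–computational gap found by Verchand, Pensia, Haque and Kuditipudi [VPHK26] in setting (K). For constant $\epsilon$, they show that error $\rho$ requires $de^{\Theta(1/\rho^2)}$ samples, and they attain this in time exponential in $d$. For small $\epsilon$, their sum-of-squares estimator uses roughly $d^{O(\epsilon/\rho^2)}$ samples. Their statistical query (SQ) lower bound has exponent of order $(\epsilon/\rho)^2/\log(\epsilon/\rho)$.

Diakonikolas, Kane and Pittas [DKP26] prove a lower bound with an exponent of the same order. With $j=\lambda^2/\rho^2$, they also give an estimator using $(jd)^{O(j)}/\epsilon^2$ samples and time $\exp(e^{\widetilde O(j)}/\epsilon^2)\,\mathrm{poly}(n,d)$. These computational results leave the exponent of $d$ undetermined and give no algorithms at intermediate running times.

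**Every time budget.** Section 3 defines accuracy levels $\rho_1\ge\rho_2\ge\cdots$. For every $1\le t\le d$, Theorem 4.2 attains error $(1+\eta)\rho_k$ with
$$n\asymp\epsilon^{-2}\,t\,(d/t)^{k/2}\log(ed/t)\quad\text{samples, in time}\quad \mathrm{poly}(n)\,(ed/t)^{O(t)} .$$
The choice $t=1$ gives polynomial time, and $t=d$ gives sample size linear in $d$. Theorem 4.3 is the matching low-degree lower bound. For constant $\epsilon$, and up to logarithmic factors in sample size and degree, the phase diagram in setting (K) is as follows.

| Sample size | $d$ to $t(d/t)^{3/2}$ | $t(d/t)^{3/2}$ to $t(d/t)^{5/2}$ | $t(d/t)^{5/2}$ to $t(d/t)^{7/2}$ | $\cdots$ |
|---|---|---|---|---|
| Error at budget $t$ | $\rho_1$ (sample mean) | $\rho_3$ | $\rho_5$ | $\cdots$ |

**Unknown covariance.** Both theorems also hold in setting (U), which has its own levels. In both settings $\rho_k\sim\lambda/\sqrt{8k}$. At high accuracy, not knowing $\Sigma$ therefore leaves even the leading constant unchanged.

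**All contamination levels.** The constants above depend on $k$ and $\eta$ and on a bound $\epsilon\le\epsilon_0<1$. In setting (K), Section 5 gives bounds with universal constants. The polynomial-time sample complexity is $\epsilon^{-2}(d/j)^{O(j)}$ for $j=\lambda^2/\rho^2$ and $d\gtrsim j$, and the SQ lower bound is $\epsilon^{-2}(d/j)^{\Omega(j)}$. This closes the gap between $\epsilon$ and $\epsilon^2$ noted in [VPHK26, Section 4.3]. It also removes the logarithm from both earlier lower bounds and the doubly exponential factor from the running time of [DKP26].

### 1.2 Further related work

**Missing data.** We take our overall plan from [DKP26]: moment tensors of the observed data have bounded Frobenius norm, so one can isolate a small subspace and estimate the mean accurately inside it. Adaptive univariate inference is studied in [MVGS26]. When individual coordinates may be missing, high accuracy can require exponentially many samples [CKK26].

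**Tensor methods.** Trade-offs of this shape are known for tensor PCA [BGL17, RRS17, WEM19, Has20], and lifting to symmetric tensor powers comes from that literature. Our signal need not have rank one, and our noise has dependent, heavy-tailed entries. At $t=1$, the matrix we iterate is close to the U-statistic used by Damian, Lee and Bruna [DLB25] for multi-index models. Rounding by Gaussian contractions follows an idea of [BKS15].

**Moment matching.** Hidden-direction instances, and the use of Gauss–Hermite quadrature to build them, are due to [DKS17]. Our lower bounds then follow the standard calculations of [FGR+17, MW21]. The duality in Appendix A is that of the classical Markov moment problem [KN77].

**Notation.** Throughout, $G\sim\mathsf N(0,1)$ has density $\phi$ and survival function $\bar\Phi$. The monic Hermite polynomials are $\mathrm{He}_l$, so $\mathbb E\,\mathrm{He}_l(G+y)=y^l$. We write $\|\cdot\|$ for the Euclidean norm of a vector or tensor. The space of symmetric tensors of order $p$ is $\mathrm{Sym}^p$, and $\Pi_p$ is the orthogonal projection onto it. Running times count arithmetic operations.

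## 2 Background

### 2.1 Low-degree and SQ lower bounds

A statistic $f$ has degree $t$ if, for each pattern of missing observations, it is a polynomial of degree at most $t$ in the recorded entries. For hypotheses $H_0$ and $H_1$, let
$$\mathrm{Adv}_t=\sup_{\deg f\le t}\frac{|\mathbb E_1f-\mathbb E_0f|}{\sqrt{\mathrm{Var}_0f}} .$$
A vanishing advantage is standard evidence that testing takes time exponential in $t$, up to logarithmic factors in the exponent [KWB19].

An SQ algorithm submits functions $f$ with values in $[0,1]$. The oracle $\mathrm{VSTAT}(n)$ returns $p=\mathbb E_Qf$ up to error $\max\{1/n,\sqrt{p(1-p)/n}\}$ [FGR+17].

For independent uniform unit vectors $v,v'$ and integers $m\ge1$, we will use
$$\mathbb E\langle v,v'\rangle^{2m}\le(2m-1)!!/d^m\le(m/d)^m.\tag{2}$$

### 2.2 Algorithmic tools

**Fact 2.1** ([Hop20]). *Given $n\gtrsim\log(2/\delta)$ independent copies of a random vector in $\mathbf R^d$ with covariance at most $BI_d$, a polynomial-time algorithm estimates its mean to error $O(\sqrt{B(d+\log(1/\delta))/n})$ with probability at least $1-\delta$.*

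A pseudo-expectation $\widetilde{\mathbb E}$ of degree $2j$ is a linear functional on polynomials of degree at most $2j$ that maps $1$ to $1$ and is nonnegative on squares. As in [VPHK26, Section 2.1], we treat the associated semidefinite programs as solvable in time polynomial in their size. They are used only in Theorem 5.1.

## 3 Univariate limits of moment matching

Call a univariate law an *$\epsilon$-selection* if its density is proportional to $w\phi$ for some $1-\epsilon\le w\le1$.

**Definition 3.1.** Let $\rho^{\rm K}_k(\epsilon)$ be the largest mean of an $\epsilon$-selection whose first $k$ moments equal those of some Gaussian of variance one. Define $\rho_k^{\rm U}(\epsilon)$ in the same way, allowing any variance. We write $\rho_k$ for the level of the setting under discussion.

Equivalently, the cumulants of the selection satisfy $\mathrm{cum}_l=\mathbf 1\{l=2\}$ for $l\in\mathcal I$, where $\mathcal I=\{2,\dots,k\}$ in setting (K) and $\mathcal I=\{3,\dots,k\}$ in setting (U). The maxima are attained, by weak-$*$ compactness of the set of weights $w$. The first level $\rho_1$ is the worst-case bias of the sample mean.

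**Theorem 3.2.** *Let $\epsilon\in(0,1)$.*

*(a) For every $j\ge1$,*
$$\frac{\lambda}{5\sqrt{j+\lambda}}\le\rho^{\rm K}_{2j}\le\rho^{\rm U}_{2j}\le\frac{3\lambda}{\sqrt{j+\lambda}} .$$

*(b) In both settings, $\rho_k=(1+o(1))\lambda/\sqrt{8k}$ as $k/(1+\lambda)\to\infty$.*

*(c) We have $\rho_1^{\rm K}=\rho_2^{\rm K}>\rho_3^{\rm K}=\rho_4^{\rm K}>\rho_5^{\rm K}=\cdots$.*

Our estimator enforces the cumulant conditions only approximately, so we also need stability.

**Lemma 3.3.** *Fix $k$, $\epsilon_0<1$ and $\eta>0$. There is $\xi>0$ such that, for all $\epsilon\in(0,\epsilon_0]$, every $\epsilon$-selection with $|\mathrm{cum}_l-\mathbf 1\{l=2\}|\le\xi\epsilon$ for all $l\in\mathcal I$ has mean at most $\rho_k(\epsilon)+\eta\epsilon$.*

Both results are proved in Appendix A.

## 4 Mean estimation within a time budget

### 4.1 Warm-up: Removing the non-Gaussian directions

Consider setting (K). Suppose we know a subspace $V$ of bounded dimension such that, in every direction orthogonal to $V$, the cumulants with orders in $\mathcal I$ are nearly Gaussian. By Lemma 3.3, the sample mean has bias at most about $\rho_k$ on $V^\perp$. On $V$, univariate methods estimate the mean to any fixed accuracy. The total error is then about $\rho_k$.

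To build $V$, we repeatedly remove a direction that carries part of the norm of a cumulant tensor. These norms are bounded, so few removals are needed.

The difficulty is finding such a direction when $n\ll d^{k/2}$. A single observation contributes about $d^{k/2}/n$ to the empirical $k$th moment in its own direction, so maximizing that moment finds noise. We instead multiply tensors from $t$ independent batches and symmetrize. No observation appears in two factors, and symmetrization lowers the effective dimension of each tensor mode from $d$ to about $d/t$.

### 4.2 Finding one direction

We view a tensor of order $l$ as a matrix whose rows are indexed by its first mode. For $t$ such tensors, define
$$F(Y_1,\dots,Y_t)=\Pi_t\,(Y_1\otimes\cdots\otimes Y_t)\,\Pi_{(l-1)t}.$$
Given $\zeta\in(0,1)$ and an integer $1\le t\le d$, set
$$D=2d/t,\qquad \kappa=10^{-10}\zeta^4,\qquad \sigma^2=\tfrac12\kappa D^{-l/2},$$
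and let $L\ge\log(eD)$ be an integer.

**Algorithm 1.** The input is a sequence of $8tL$ tensors.

1. Add independent $\mathsf N(0,\sigma^2)$ noise to every entry of every tensor.
2. For each subsequence of length $2tL$, split it into consecutive blocks of length $t$. Apply $F$ to the blocks to obtain $F_1,F_1',\dots,F_L,F_L'$.
3. For each such subsequence and each $\Phi_0$ in a fixed orthonormal basis of $\mathrm{Sym}^t$, compute $\Phi_i=F_i'F_i^\top\Phi_{i-1}$ for $1\le i\le L$.
4. For each of the tensors $\Phi_0,\dots,\Phi_L$, repeat $\lceil tLe^{31t/\kappa}\rceil$ times: contract it with $t-1$ independent standard Gaussian vectors and, if the result is nonzero, output its normalization.

**Proposition 4.1.** *Let $T$ be a symmetric tensor of order $l\ge2$ on a space of dimension at most $d$. Suppose that $\|T\|\le1$ and $|\langle T,v^{\otimes l}\rangle|\ge\zeta$ for some unit vector $v$. Suppose that the inputs $Y$ are independent, with $\mathbb EY=T$ and $\mathrm{Var}\langle Y,S\rangle\le\sigma^2\|S\|^2$ for all $S$.*

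*Then Algorithm 1 runs in time $e^{C(l,\zeta)tL}$. With probability at least $1-3e^{-tL}$, one of its outputs $u$ satisfies $\|T^\top u\|^2>\kappa$.*

The proof is in Appendix B.

### 4.3 Main result

**Theorem 4.2.** *Consider either setting, and fix $k\ge2$ and $\epsilon_0,\eta\in(0,1)$. There is $C=C(k,\epsilon_0,\eta)$ with the following property. Let $1\le t\le d$ be integers, let $\epsilon\in(0,\epsilon_0]$ and $\delta\in(0,1/2)$, and put $H=t\log(ed/t)+\log(1/\delta)$. If*
$$n\ge C\,\epsilon^{-2}(d/t)^{k/2}H,$$
*then there is a randomized estimator, running in time $\mathrm{poly}(n)e^{CH}$, such that for every $Q\in\mathcal R(\mathsf N(\theta,\Sigma),\epsilon)$,*
$$\|\widehat\theta-\theta\|_\Sigma\le(1+\eta)\rho_k(\epsilon)\quad\text{with probability at least }1-\delta .$$

We prove this in Appendix C.

For the converse, let $X$ follow an extremal selection in Definition 3.1, with mean $\rho_k$, variance $s$ and mass $b=\int w\phi$. Let $A$ be the law of $(\rho_k-X)/\sqrt s$. For a unit vector $v$, let $P_{A,v}$ have law $A$ along $v$ and an independent standard Gaussian component on $v^\perp$. Define
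$$Q_0=b\,\mathsf N(0,I_d)+(1-b)\delta_\star,\qquad Q_v=b\,P_{A,v}+(1-b)\delta_\star .$$
Then $Q_0\in\mathcal R(\mathsf N(0,I_d),\epsilon)$ and $Q_v\in\mathcal R(\mathsf N(\theta_v,\Sigma_v),\epsilon)$, where
$$\theta_v=\rho_kv/\sqrt s,\qquad\Sigma_v=I_d+(s^{-1}-1)vv^\top,\qquad\|\theta_v\|_{\Sigma_v}=\rho_k .$$
In setting (K), $s=1$. We test $H_0:Q=Q_0$ against $H_1:Q=Q_v$, with $v$ uniform on the sphere.

**Theorem 4.3.** *Consider either setting, fix $k\ge2$ and $\epsilon_0,\eta\in(0,1)$, and let $\epsilon\in(0,\epsilon_0]$. There are $c,C>0$, depending only on $(k,\epsilon_0,\eta)$, such that:*

*(a) If $t\le cd$ and $n\le\gamma\,\epsilon^{-2}t(d/t)^{(k+1)/2}$ with $\gamma\le c$, then $\mathrm{Adv}_t^2\le C\gamma$.*

*(b) Any estimator with error at most $(1-\eta)\rho_k$ with probability $0.9$ yields a test with both error probabilities at most $0.11$. The test uses $C/\epsilon^2$ further samples and polynomial further time.*

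The proof is in Appendix E.1.

To read the two theorems together, fix $\epsilon$. Take $n=d^\alpha$ and time $\exp(d^\beta)$, where $0<\beta<1<\alpha$. If $2(\alpha-\beta)/(1-\beta)$ is not an integer, the upper and lower bounds meet at
$$\rho_k(\epsilon),\qquad k=\Bigl\lfloor\frac{2(\alpha-\beta)}{1-\beta}\Bigr\rfloor .$$
For large $k$ this is asymptotic to $\frac\lambda4\sqrt{(1-\beta)/(\alpha-\beta)}$.

For example, take setting (K) and $1<\alpha<3/2$. Time $\exp(d^{3-2\alpha+o(1)})$ suffices to improve on the sample mean by a constant factor. For the corresponding testing problem, degree $d^{3-2\alpha-o(1)}$ is necessary.

## 5 Fully polynomial-time estimation at all contamination levels

This section concerns setting (K), and all of its constants are universal. Write $\widehat Q(g)=n^{-1}\sum_{i:X_i\ne\star}g(X_i)$ and $P_\vartheta(g)=\mathbb E_{\mathsf N(\vartheta,I_d)}g$.

**Algorithm 2.** Find a pseudo-expectation of degree $2j$ in $\vartheta\in\mathbf R^d$ such that
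$$\widetilde{\mathbb E}\,P_\vartheta(f^2)\le e^{3\lambda}\,\widehat Q(f^2)\quad\text{for all polynomials } f\text{ of degree at most }j.\tag{3}$$
Return $\widetilde{\mathbb E}\vartheta$, or zero if there is no solution.

Constraint (3) is a single linear matrix inequality of size $\binom{d+j}j$.

**Theorem 5.1.** *Let $\epsilon\in(0,1)$, and let $j\ge\max\{1,\lambda\}$ be an integer. If $n\ge C^j\binom{d+j}{j}^2\epsilon^{-2}$, then Algorithm 2 runs in time $\mathrm{poly}(n)$ and has error at most $19\lambda/\sqrt j$ with probability at least $0.9$.*

**Theorem 5.2.** *Let $\epsilon\in(0,1)$, let $j,t$ be integers with $1\le j<t<d/e$, and suppose that*
$$n<\frac{(d/(et))^{j+1/2}}{32\lambda^2e^{4\lambda}} .$$
*For any estimator making $M$ queries to $\mathrm{VSTAT}(n)$, there are an instance and a valid oracle on which its error is at least $\sqrt{1-et/d}\,\rho_{2j}^{\rm K}$ with probability at least $1-(2M+1)e^{-t}$.*

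The proofs are in Appendices D and E.2.

Suppose that $\rho\le c\min\{\lambda,\sqrt\lambda\}$ and $d\ge C\lambda^2/\rho^2$. Apply each theorem with $j$ a suitable constant multiple of $\lambda^2/\rho^2$, and take $t=\lceil\sqrt{dj}\rceil$. Error $\rho$ is then attainable in polynomial time from $\epsilon^{-2}(d/j)^{O(j)}$ samples. By Theorem 3.2(a), an SQ algorithm needs either $n\ge\epsilon^{-2}(d/j)^{\Omega(j)}$ or $e^{\Omega(\sqrt{dj})}$ queries.

## 6 Discussion

The results identify the error at each sample size and time budget, apart from logarithmic windows around the transitions. Three limitations remain.

- The sample size in Theorem 4.2 exceeds the corresponding threshold of Theorem 4.3 by a factor $\log(ed/t)$.
- The constant $C(k,\epsilon_0,\eta)$, which also enters the exponent of the running time, comes from a compactness argument and is not explicit.
- The lower bounds concern low-degree polynomials and SQ algorithms. For general algorithms they are evidence of hardness, not a proof.

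It would be interesting to find the corresponding exact levels for estimating the covariance itself.

## A Proofs of the univariate results

### A.1 Size of the levels: Proof of Theorem 3.2(a) and (b)

**Lower bound.** Let $(x_i,\nu_i)_{i\le j}$ be the nodes and weights of Gauss quadrature for $\mathsf N(0,1)$. This rule is symmetric, has positive weights, and is exact up to degree $2j-1$. It underestimates the expectation of any function with nonnegative $(2j)$th derivative. The nodes are the eigenvalues of the tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt1,\dots,\sqrt{j-1}$. Hence $|x_i|\le R:=2\sqrt{j-1}$.

For $\rho>0$, define the increasing step function
$$w(x)=c+\rho\sum_i\frac{\nu_i\,\mathbf 1\{x>x_i+\rho\}}{\phi(x_i+\rho)},$$
with $c$ chosen so that $\int w\phi=1$. Since $\mathrm{He}_l\phi=-(\mathrm{He}_{l-1}\phi)'$, for $1\le l\le2j$ we have
$$\int w\,\mathrm{He}_l\,\phi=\rho\sum_i\nu_i\mathrm{He}_{l-1}(x_i+\rho)=\rho^l .$$
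Thus $w\phi$ shares $2j$ moments with $\mathsf N(\rho,1)$. It remains to bound the range of $w$.

The function $\psi(y)=e^{-y^2/2}\sum_i\nu_ie^{yx_i}$ is even and at most one. For $y\ge R$,
$$\sum_i\nu_ie^{yx_i}\le e^{(y-R)R}\sum_i\nu_ie^{Rx_i}\le e^{yR-R^2/2}.$$
Therefore $\psi(y)\le e^{-(y-R)_+^2/2}=\mathbb P(Y>y)$ for $y\ge0$, where $Y=R+\|g\|$ and $g\sim\mathsf N(0,I_2)$.

Now use the identities $\bar\Phi(x)/\phi(x)=\int_0^\infty e^{-xy-y^2/2}\mathrm dy$ and $1/\phi(x)=\int_{\mathbf R}e^{-xy-y^2/2}\mathrm dy$. They give
$$\min w=1-\rho\int_0^\infty e^{-\rho y}\psi(y)\,\mathrm dy\ge\mathbb Ee^{-\rho Y}\ge e^{-\rho\mathbb EY},$$
$$\max w=1+\rho\int_0^\infty e^{\rho y}\psi(y)\,\mathrm dy\le\mathbb Ee^{\rho Y}\le e^{\rho\mathbb EY+\rho^2/2}.$$
The last step is Gaussian concentration for a 1-Lipschitz function.

Put $a=2\mathbb EY=4\sqrt{j-1}+\sqrt{2\pi}$. If $a\rho+\rho^2/2=\lambda$, then $w/\max w$ takes values in $[1-\epsilon,1]$. Hence
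$$\rho_{2j}^{\rm K}\ge\sqrt{a^2+2\lambda}-a\ge\lambda/\sqrt{a^2+2\lambda}.\tag{4}$$
Since $a^2\le23j$, this proves the lower bound in (a).

**Upper bound.** Let $X$ follow a selection that shares $2j$ moments with $\mathsf N(\rho,s)$, where $\rho\ge0$. By Jensen's inequality and (1), $e^{\rho^2}\le\mathbb Ee^{\rho X}\le e^{\lambda+\rho^2/2}$. So $\rho\le\sqrt{2\lambda}$, which proves (a) when $j\le2\lambda$.

Assume $j>2\lambda$. From $s^j\mathbb EG^{2j}\le\mathbb EX^{2j}\le e^\lambda\mathbb EG^{2j}$ we get $s\le e^{\lambda/j}$.

Let $f$ maximize $z=\mathbb E[Gf(G)^2]$ among polynomials of degree at most $j$ with $\mathbb Ef(G)^2=1$. In the orthonormal Hermite basis, this quadratic form is tridiagonal with off-diagonal entries $\sqrt1,\dots,\sqrt j$. We may therefore take $f$ to have nonnegative Hermite coefficients. Testing on vectors that are constant on the last two, or the last $\lceil\sqrt j\rceil$, coordinates gives $z\ge\sqrt j$ and $z\ge(2-o(1))\sqrt j$.

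All derivatives of $f$ have nonnegative Hermite coefficients, so $h(y)=\mathbb Ef(G+y)^2$ is increasing for $y\ge0$. By Jensen's inequality,
$$h(y)=\mathbb E[f(G)^2e^{yG-y^2/2}]\ge e^{yz-y^2/2}.$$
Since $w(x)\le e^\lambda w(-x)$, every $q\ge0$ satisfies $\mathbb Eq(X)\le e^\lambda\mathbb Eq(-X)$. Taking $q(x)=f((x+\rho)/\sqrt s)^2$ gives $h(y)\le e^\lambda$ at $y=2\rho/\sqrt s$. As $h(z)\ge e^{z^2/2}>e^\lambda$, we have $y<z$ and $yz-y^2/2\le\lambda$. Hence
$$\rho\le\tfrac12e^{\lambda/(2j)}\bigl(z-\sqrt{z^2-2\lambda}\bigr)\le e^{1/4}\lambda/\sqrt j .\tag{5}$$
This completes (a). Part (b) follows from (4), the first inequality in (5), and monotonicity in $k$. ∎

### A.2 Pairing of the levels: Proof of Theorem 3.2(c)

Let $k=2j-1$ and $\rho=\rho^{\rm K}_k>0$. Consider the compact convex set of vectors $(\int w\,\mathrm{He}_l\,\phi)_{l=0}^k$ with $1-\epsilon\le w\le1$. The line spanned by $(\rho^l)_{l=0}^k$ meets this set. It misses the interior, since otherwise $\rho$ could be increased.

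Separation gives a nonzero polynomial $p$ of degree at most $k$ such that $\mathbb Ep(G+\rho)=0$ and $\int wp\phi\le0$ for all admissible $w$. Every extremal weight attains equality. So the extremal weight is unique and equals $w=1-\epsilon\mathbf 1\{p<0\}$ almost everywhere.

Let $b=\int w\phi$ and $\Delta(x)=w(x)-be^{\rho x-\rho^2/2}$. The function $\Delta$ decreases strictly between the jumps of $w$. It can pass from negative to positive only at an upward jump, and there are at most $\lceil\deg p/2\rceil$ of these. Thus $\Delta$ has at most $2\lceil\deg p/2\rceil+1$ sign changes.

Matching $m$ moments makes $\Delta\phi$ orthogonal to all polynomials of degree at most $m$, which requires at least $m+1$ sign changes. Taking $m=2j-1$ shows that $\deg p=2j-1$. The same count shows that $w$ cannot match $2j+1$ moments. By uniqueness and attainment, $\rho^{\rm K}_{2j+1}<\rho$.

Finally, let $p^*=xp-p'$, which has degree $2j$. Since $p$ vanishes at every jump of $w$, we have $\int wp^*\phi=-\int w\,(p\phi)'=0$. Gaussian integration by parts gives $\mathbb Ep^*(G+\rho)=\rho\,\mathbb Ep(G+\rho)=0$. So $w$ also matches moment $2j$, and $\rho^{\rm K}_{2j}=\rho$. ∎

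### A.3 Stability: Proof of Lemma 3.3

For $u:\mathbf R\to[0,1]$, let $z(u)=(\int u\,\mathrm{He}_l\,\phi)_{l=0}^k$. These vectors form a compact convex set $Z$. At a boundary point, a supporting hyperplane forces $u$ to be an indicator almost everywhere. So $z(u)$ is interior whenever $0<u<1$ everywhere.

Write the cumulants of the selection with weight $1-\epsilon u$ as $\mathbf 1\{l=2\}+\epsilon c_l$. The Hermite generating function gives, up to order $x^k$,
$$\sum_{l\ge1}z_l\frac{x^l}{l!}=-(1-\epsilon z_0)\,\frac{\exp(\epsilon\sum_{l\ge1}c_lx^l/l!)-1}{\epsilon}.$$
This defines a polynomial map $z=\Psi(\epsilon,z_0,c)$, which extends to $\epsilon=0$. It is triangular in $c$, with diagonal entries $-(1-\epsilon z_0)$ bounded away from zero. Hence $c$ is bounded uniformly over $\epsilon\le\epsilon_0$. Also, $c$ is attainable at level $\epsilon>0$ exactly when $\Psi(\epsilon,z_0,c)\in Z$ for some $z_0$.

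Suppose the lemma fails. Then there are $\epsilon_i$ and attainable $c^{(i)}$ with $c_l^{(i)}\to0$ for $l\in\mathcal I$ and
$$c_1^{(i)}>\rho_k(\epsilon_i)/\epsilon_i+\eta.$$
Pass to a subsequence on which $(\epsilon_i,z_0^{(i)},c^{(i)})\to(\epsilon_*,z_0,c)$. Then $\Psi(\epsilon_*,z_0,c)=z(u)$ for some $u$, which is nonconstant because $c_1\ge\eta$.

For $a\in(0,1)$, the function $u_a(x)=\mathbb Eu(ax+\sqrt{1-a^2}G)$ lies strictly between $0$ and $1$. It satisfies
$$z(u_a)=(a^lz_l(u))_l=\Psi(\epsilon_*,z_0,(a^lc_l)_l).$$
This point is interior, so $\Psi(\epsilon_i,z_0,(a^lc_l)_l)\in Z$ for large $i$. Since $c_l=0$ on $\mathcal I$, we get $\rho_k(\epsilon_i)/\epsilon_i\ge ac_1$. Taking $(1-a)c_1<\eta$ gives a contradiction. ∎

## B Finding one direction: Proof of Proposition 4.1

After the first step of the algorithm, each input is $Y=T+Z$. Here $Z$ is centered, with covariance at most $\tau I$ for $\tau=2\sigma^2=\kappa D^{-l/2}$. Put $\Lambda=I+TT^\top/\kappa$.

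Let $N_p=\dim\mathrm{Sym}^p$. Since $\sum_pN_pD^{-p}\le(1-1/D)^{-d}\le e^t$,
$$N_p\le e^tD^p,\qquad\text{and in particular}\quad N_t\le e^{tL}.\tag{6}$$

We store symmetric tensors as polynomials. Then $F$ is obtained by multiplying the $t$ polynomials $x^\top Y_i\,y^{\otimes(l-1)}$, and contraction is directional differentiation up to scaling. There are at most $2^{8tL}$ subsequences, and $d\le e^{tL}$. The running time now follows from (6).

### B.1 A second moment bound

**Lemma B.1.** *Let $F,F'$ be built from $2t$ independent inputs. For every fixed $\Phi\in\mathrm{Sym}^t$,*
$$\mathbb E\|F'F^\top\Phi\|^2\le(15\kappa)^t\langle\Phi,\Lambda^{\otimes t}\Phi\rangle .$$

*Proof.* Write $I^{(p)}$ for the identity on a specified set of $p$ tensor modes. A fully symmetric tensor is symmetric in those modes, so $\Pi_m\preceq I\otimes\Pi_p$. For $X\succeq0$ acting on the other $m-p$ modes, it follows that
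$$\mathrm{tr}\bigl(\Pi_m(X\otimes I^{(p)})\bigr)\le N_p\,\mathrm{tr}X.\tag{7}$$

Expand $Y_1\otimes\cdots\otimes Y_t=\sum_{J\subseteq[t]}Y_J$, where $Y_J$ has $Z_i$ in positions $i\in J$ and $T$ elsewhere. Expand the second block in the same way. With $\Pi=\Pi_{(l-1)t}$,
$$F'F^\top\Phi=\sum_{J,J'}\Pi_tY'_{J'}\Pi\,Y_J^\top\Phi .$$
These summands are orthogonal in $L^2$, by independence and centering.

Fix $J,J'$, of sizes $a,a'$. The second moment matrix of $\bigotimes_{i\in J}Z_i$ is at most $\tau^aI$. For an upper bound, we may therefore replace this product by a matrix with independent $\mathsf N(0,\tau^a)$ entries. We do the same for $J'$.

After this replacement, $Y_J^\top\Phi$ has second moment matrix $\tau^aX\otimes I^{((l-1)a)}$, where $X\succeq0$ and
$$\mathrm{tr}X=x_J:=\bigl\langle\Phi,\bigl(I^{\otimes J}\otimes(TT^\top)^{\otimes J^c}\bigr)\Phi\bigr\rangle .$$
Let $X'=(T^\top T)^{\otimes J'^c}$, so that $\mathrm{tr}X'\le1$. The same calculation, followed by (7), shows for any fixed $\psi$ that
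$$\mathbb E\|\Pi_tY'_{J'}\psi\|^2\le\tau^{a'}N_{a'}\bigl\langle\psi,(X'\otimes I^{((l-1)a')})\psi\bigr\rangle .$$
The expected squared norm of the $(J,J')$ summand is thus at most
$$\tau^{a+a'}N_{a'}\,\mathrm{tr}\bigl[\Pi(X\otimes I^{((l-1)a)})\Pi(X'\otimes I^{((l-1)a')})\bigr]\le\tau^{a+a'}N_{a'}N_{(l-1)\min(a,a')}\,x_J .$$
Here we applied (7) to the factor with fewer identity modes. We bounded the operator norm of the other factor by $\mathrm{tr}X$ or $\mathrm{tr}X'$.

Since $l\ge2$, we have $a'+(l-1)\min(a,a')\le l(a+a')/2$. By (6), the last bound is at most $e^{2t}\kappa^{a+a'}x_J$. Summing over $J$ and $J'$ gives
$$e^{2t}(1+\kappa)^t\langle\Phi,(\kappa I+TT^\top)^{\otimes t}\Phi\rangle,$$
which proves the lemma. ∎

### B.2 Some subsequence grows

For every unit tensor $S$, with $\mu=\langle T,S\rangle$,
$$\mathbb P\bigl(|\langle Y,S\rangle|\ge|\mu|/8\bigr)\ge1/2 .\tag{8}$$
If $|\mu|>4\sigma$, this follows from Chebyshev's inequality. Otherwise it holds because the added noise bounds the density of $\langle Y,S\rangle$ by $1/(\sigma\sqrt{2\pi})$.

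The quantity $\mathrm{tr}(F_L'F_L^\top\cdots F_1'F_1^\top)$ is multilinear in its $2tL$ input tensors. When all of them equal $T$, it is
$$\mathrm{tr}\bigl((\mathcal T\mathcal T^\top)^L\bigr)\ge\zeta^{2tL},\qquad\mathcal T=F(T,\dots,T),$$
because $|\langle v^{\otimes t},\mathcal Tv^{\otimes(l-1)t}\rangle|\ge\zeta^t$.

For the analysis, start with $T$ in every slot and scan the inputs in order. Place an input in the first unfilled slot if this preserves at least one eighth of the current absolute value. By (8), each attempt succeeds with conditional probability at least $1/2$. By Hoeffding's inequality, the $8tL$ inputs fill all $2tL$ slots with probability at least $1-e^{-tL}$.

The resulting trace has absolute value at least $(\zeta/8)^{2tL}$. By (6), some basis vector $\Phi_0$ then gives
$$\|\Phi_L\|^2\ge\bigl((\zeta/8)^4e^{-2}\bigr)^{tL}.\tag{9}$$

### B.3 Growth implies alignment

For each fixed subsequence and basis vector, define
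$$R=\prod_{i=1}^L\frac{\|\Phi_i\|^2}{(15\kappa)^t\langle\Phi_{i-1},\Lambda^{\otimes t}\Phi_{i-1}\rangle},$$
with $0/0=0$. Successive conditioning and Lemma B.1 give $\mathbb ER\le1$. There are at most $(256e)^{tL}$ choices. So with probability at least $1-e^{-tL}$, all of them satisfy $R\le(256e^2)^{tL}$.

For the choice in (9), telescoping gives
$$\prod_{i=0}^{L-1}\frac{\langle\Phi_i,\Lambda^{\otimes t}\Phi_i\rangle}{\|\Phi_i\|^2}\ge\Bigl(\frac{\zeta^4}{8^4\cdot15\cdot256\,e^4\kappa}\Bigr)^{tL}\ge10^{tL}.$$
Hence one of the computed tensors, normalized to a unit tensor $\Phi$, satisfies $\langle\Phi,\Lambda^{\otimes t}\Phi\rangle\ge10^t$.

### B.4 Rounding

Let $a_r=\langle\Phi,(\Lambda^{\otimes r}\otimes I^{(t-r)})\Phi\rangle$. Since $a_0=1$ and $a_t\ge10^t$, some $r<t$ has $a_{r+1}\ge10a_r$. Let $y$ be the contraction of $\Phi$ with $g_1,\dots,g_{t-1}$, and set
$$U=y^\top(\Lambda-2I)y=\|T^\top y\|^2/\kappa-\|y\|^2 .$$
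We need $U>0$.

Consider first an auxiliary product law, under which $g_1,\dots,g_r\sim\mathsf N(0,\Lambda)$ and the remaining vectors are standard Gaussian. Let $U_i=\mathbb E[U\mid g_1,\dots,g_i]$ under this law. By symmetry of $\Phi$, we have $U_0=a_{r+1}-2a_r>0$.

Given the earlier vectors, $\Delta=U_i-U_{i-1}$ is a centered Gaussian quadratic form, so $\mathbb E\Delta^4\le15(\mathbb E\Delta^2)^2$. Hölder's inequality gives
$$\mathbb E\Delta_+=\tfrac12\mathbb E|\Delta|\ge(\mathbb E\Delta^2/60)^{1/2}.$$
By Cauchy–Schwarz, $\mathbb P(\Delta\ge0)\ge1/60$.

The Kullback–Leibler divergence of $\mathsf N(0,\Lambda)$ from $\mathsf N(0,I)$ is at most $\frac12\mathrm{tr}(\Lambda-I)\le1/(2\kappa)$. By data processing, when $g_i$ is standard Gaussian the same event has probability at least
$$\exp\{-60(1/(2\kappa)+\log2)\}\ge e^{-31/\kappa}.$$
Under the algorithm's law, therefore, $U=U_{t-1}\ge\cdots\ge U_0>0$ with probability at least $e^{-31t/\kappa}$. All repetitions fail with probability at most $e^{-tL}$. Adding the three failure probabilities completes the proof. ∎

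## C Mean estimation: Proof of Theorem 4.2

Constants in this appendix may depend on $(k,\epsilon_0)$. Those in sample sizes, list sizes and running times may also depend on the accuracy parameters $\zeta,\xi\in(0,1)$. Every stage uses fresh observations, and we allot each stage a constant share of the failure probability $\delta$.

### C.1 Preprocessing

Discard the missing observations. By a Chernoff bound, at least $(1-\epsilon_0)n/2$ remain, and they are independent draws from $Q_{\mathbf R}$.

By (1), the covariance of $Q_{\mathbf R}$ lies between $e^{-\lambda}\Sigma$ and $e^\lambda\Sigma$, and $\Sigma^{-1/2}(X-\theta)$ has bounded sub-Gaussian norm. Also, the mean $m$ of $Q_{\mathbf R}$ satisfies
$$\|m-\theta\|_\Sigma\le e^\lambda-1.\tag{10}$$

In setting (U), the sample covariance of $C(d+\log(1/\delta))$ observations is within a factor two of the covariance of $Q_{\mathbf R}$ [Ver18, Section 4.7]. Whiten by this matrix. In both settings, then subtract the sample mean of $C\epsilon^{-2}(d+\log(1/\delta))$ further observations.

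The loss is affine invariant, so we may now assume that
$$B^{-1}I\preceq\Sigma\preceq BI,\qquad\|m\|\le\xi\epsilon,\qquad\|\theta\|\le B\epsilon,\tag{11}$$
where $B\ge1$ depends only on $\epsilon_0$.

### C.2 A list of subspaces

For $l\in\mathcal I$, let $T_l$ be the $l$th cumulant tensor of $Q_{\mathbf R}$, minus $I$ when $l=2$. We estimate it by Good's formula [Goo75]. With $\omega=e^{2\pi\mathrm i/l}$ and independent observations $X_1,\dots,X_l$, put
$$z=\sum_{a=1}^l\omega^aX_a,\qquad W=l^{-1}\mathrm{Re}(z^{\otimes l})-\mathbf 1\{l=2\}I .$$
The cumulants of $z$ of order below $l$ vanish, and the cumulant of order $l$ is $l$ times that of $X_1$. Hence $\mathbb EW=T_l$.

Under the uncontaminated Gaussian law, $\mathbb EW=0$ and $\mathbb E\langle W,S\rangle^2\le l!\,(lB)^l\|S\|^2$. For $l\ge3$, this follows from Wick's formula, because $\mathbb Ezz^\top=0$ and $\mathbb Ezz^*=l\Sigma$. The case $l=2$ occurs only in setting (K), where $W=gg^\top-I$ for a standard Gaussian vector $g$.

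By (1), the likelihood ratio of $(X_1,\dots,X_l)$ differs from one by at most $e^{l\lambda}-1=O(\epsilon)$. So there is $B_1=B_1(k,\epsilon_0)$ such that, under $Q_{\mathbf R}$,
$$\|T_l\|\le B_1\epsilon,\qquad\mathrm{Var}\langle W,S\rangle\le B_1^2\|S\|^2 .$$

Call a subspace $V$ *good* if $|\langle T_l,u^{\otimes l}\rangle|\le\zeta B_1\epsilon$ for all $l\in\mathcal I$ and all unit vectors $u\perp V$.

**Lemma C.1.** *From $C\epsilon^{-2}(d/t)^{k/2}H$ observations, in time $\mathrm{poly}(n)e^{CH}$, we can compute at most $e^{CH}$ subspaces of dimension at most $C$. With probability at least $1-\delta/4$, one of them is good.*

*Proof.* Let $M=\lceil k/\kappa\rceil$ and $L=\lceil\log(eD)+t^{-1}\log(12M/\delta)\rceil$, so that $tL\le CH$. An average of $\lceil2D^{k/2}/(\kappa\epsilon^2)\rceil$ copies of $W/(B_1\epsilon)$ meets the variance condition of Proposition 4.1. So does its restriction to any subspace.

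Begin with the list containing only the zero subspace, and perform $M$ rounds. In each round, form $8tL$ fresh averages for each $l\in\mathcal I$. For every listed $V$ and every $l$, run Algorithm 1 on their restrictions to $V^\perp$. Add $V+\mathrm{span}(u)$ to the list for every output $u$. The bounds on samples, time, list size and dimension follow directly.

Consider the potential
$$\Upsilon(V)=(B_1\epsilon)^{-2}\sum_{l\in\mathcal I}\|T_l|_{V^\perp}\|^2\in[0,k].$$
If no listed subspace is good at the start of a round, take one with least potential. Proposition 4.1 applies to it for some $l$. Restricting a tensor $T$ to $u^\perp$ lowers its squared norm by at least $\|T^\top u\|^2$. So, except with probability $3e^{-tL}$, the least potential falls by more than $\kappa$.

This cannot happen $M$ times. The total failure probability is at most $3Me^{-tL}\le\delta/4$. ∎

### C.3 Estimation along a given direction

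**Lemma C.2.** *Suppose that $\|\theta\|\le B$ and $\Sigma\preceq BI$, and let $u$ be a fixed unit vector. In polynomial time and with probability $1-\delta'$, we can estimate:*

*(i) $\langle u,\theta\rangle$ to error $\xi\epsilon$, from $C\epsilon^{-2}\log(2/\delta')$ observations;*

*(ii) $\Sigma u$ to error $\xi$, from $C(d+\log(1/\delta'))$ observations.*

*Proof.* Let $K(v)=\log\mathbb E_{Q_{\mathbf R}}e^{\langle v,X\rangle}$. By (1), it differs from $\langle v,\theta\rangle+v^\top\Sigma v/2$ by at most $\lambda$. Thus
$$\Bigl|\frac{K(Ru)-K(-Ru)}{2R}-\langle u,\theta\rangle\Bigr|\le\frac\lambda R .$$
The gradient $\nabla K(Ru)$ is the mean of the recorded observations when the same weight $w$ acts on $\mathsf N(\theta+R\Sigma u,\Sigma)$. By (10),
$$\|\nabla K(Ru)/R-\Sigma u\|=O(1/R).$$

Take $R$ to be a large multiple of $1/\xi$. The variables $e^{\pm R\langle u,X\rangle}$ and the vector $Xe^{R\langle u,X\rangle}$ then have means of bounded norm and covariances of bounded operator norm. The two scalar means are also bounded below. Estimate these means by Fact 2.1 and substitute them into the formulas above. ∎

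### C.4 Choosing from the list

For each listed $V$, take a $\xi\epsilon$-net of its ball of radius $B^2\epsilon$. By (11), this ball contains the point of $V$ nearest to $\theta$ in $\|\cdot\|_\Sigma$. The union $\mathcal Y$ of these nets has size at most $e^{CH}$.

For every $y\in\mathcal Y$, we estimate
$$f(y)=\langle\Sigma^{-1}y,\,y-2\theta\rangle=\|y-\theta\|_\Sigma^2-\|\theta\|_\Sigma^2 .$$
The iteration $u\leftarrow u+B^{-1}(y-\Sigma u)$, started at zero, converges to $\Sigma^{-1}y$ with contraction factor $1-B^{-2}$. Run a constant number of steps, using Lemma C.2(ii) at a small enough constant accuracy. This gives $\widehat u$ with $\|\widehat u-\Sigma^{-1}y\|\le\xi\epsilon$. Then estimate $\langle\widehat u,\theta\rangle$ by Lemma C.2(i). Since $y$, $\theta$ and $\widehat u$ have norm $O(\epsilon)$, we obtain $f(y)$ to error $O(\xi\epsilon^2)$.

Each step uses one fresh block of data, shared by all $y\in\mathcal Y$. By a union bound, $C\epsilon^{-2}(d+H)$ observations suffice. This, and the cost of preprocessing, are within the stated sample size because $k\ge2$.

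Let $\widehat\theta$ minimize the estimated value of $f$. For every listed $V$,
$$\|\widehat\theta-\theta\|_\Sigma\le\min_{y\in V}\|y-\theta\|_\Sigma+O(\sqrt\xi\,\epsilon).$$

Now take $V$ to be good. If $V=\mathbf R^d$, the minimum is zero. Otherwise, by duality, it equals
$$\max_{u\perp V,\ \|u\|=1}\frac{\langle u,\theta\rangle}{\sqrt{u^\top\Sigma u}} .$$
For such $u$, the variable $\langle u,\theta-X\rangle/\sqrt{u^\top\Sigma u}$ follows an $\epsilon$-selection. Its cumulants of order $l\in\mathcal I$ are within $B^{k/2}B_1\zeta\epsilon$ of $\mathbf 1\{l=2\}$.

Given $\eta'>0$, choose $\zeta$ so that Lemma 3.3 bounds its mean by $\rho_k+\eta'\epsilon$. Together with $\|m\|\le\xi\epsilon$, this gives
$$\|\widehat\theta-\theta\|_\Sigma\le\rho_k+\eta'\epsilon+O(\sqrt\xi\,\epsilon).$$
By Theorem 3.2(a), $\rho_k\ge c(k,\epsilon_0)\epsilon$. Taking $\eta'$ and $\xi$ small enough proves the theorem. ∎

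## D Semidefinite upper bound: Proof of Theorem 5.1

Let $N=\binom{d+j}j$. The program has at most $N^2\le n$ variables and two matrix constraints of size $N$.

**Satisfiability.** Use the orthonormal Hermite basis for $P_\theta$. By Gaussian hypercontractivity, each basis element of degree at most $j$ has fourth moment at most $9^j$. The matrix of the quadratic form $f\mapsto\widehat Q(f^2)-\int f^2w\,\mathrm dP_\theta$ therefore has expected squared Frobenius norm at most $9^jN^2/n$.

Since $(1-\epsilon)^{-2}\le e^{2j}$, Markov's inequality bounds its norm by $\epsilon(1-\epsilon)$ with probability at least $0.9$. On this event, every $f$ of degree at most $j$ satisfies
$$e^{-2\lambda}P_\theta(f^2)\le\widehat Q(f^2)\le e^\lambda P_\theta(f^2).\tag{12}$$
In particular, the point mass at $\theta$ satisfies (3).

**Accuracy.** Let $y=\|\widehat\theta-\theta\|$, which we may assume is positive. Put $u=(\widehat\theta-\theta)/y$ and $a=\sqrt{2j}$. Take
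$$f(x)=(\langle u,x-\theta\rangle+a)^j,\qquad h(r)=\mathbb E(G+a+r)^{2j}.$$
The polynomial $h$ is convex. Its excess over the tangent line at $y$ is a nonnegative univariate polynomial, and hence a sum of squares. By (3) and (12),
$$h(y)\le\widetilde{\mathbb E}\,h(\langle u,\vartheta-\theta\rangle)\le e^{4\lambda}h(0).$$

The moments $m_l=\mathbb E(G+a)^l$ satisfy $m_l=am_{l-1}+(l-1)m_{l-2}$. It follows that $am_{l-1}\le m_l\le2am_{l-1}$ for $1\le l\le2j$. Thus
$$h(y)=\sum_l\binom{2j}ly^lm_{2j-l}\ge h(0)\Bigl(1+\frac y{2a}\Bigr)^{2j}.$$
Since $\lambda\le j$, we conclude that $y\le2\sqrt{2j}\,(e^{2\lambda/j}-1)\le19\lambda/\sqrt j$. ∎

## E Proofs of computational lower bounds

Let $a_l=\mathbb E_A\mathrm{He}_l/\sqrt{l!}$ for the law $A$ of Section 4.3. Then $a_0=1$ and $a_1=\cdots=a_k=0$.

### E.1 Low-degree polynomials: Proof of Theorem 4.3

**Part (a).** By (1) and (10), both $\rho_k$ and $s^{-1}-1$ are $O(\epsilon)$. The law $A$ has density $1+O(\epsilon)$ relative to $\mathsf N(\rho_k/\sqrt s,1/s)$. For complex $x$, it follows that
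$$\Bigl|\sum_{l\ge1}\frac{a_lx^l}{\sqrt{l!}}\Bigr|=\bigl|\mathbb E_Ae^{xX-x^2/2}-1\bigr|\le C\epsilon e^{C|x|^2}.$$
Cauchy's estimate on the circle $|x|=\sqrt l$ gives $a_l^2\le\epsilon^2C_1^l$ for $l\ge1$.

The missingness pattern has the same law under both hypotheses. Given a pattern with $n'\le n$ recorded observations, expansion in the Hermite basis gives squared advantage
$$\sum_{p=1}^t\mathbb E\langle v,v'\rangle^p\sum_{l_1+\dots+l_{n'}=p}\ \prod_ia_{l_i}^2 ;$$
see also [MW21, Lemma 6.4]. The quantity $\mathrm{Adv}_t^2$ is the average of this expression over patterns.

Group the terms by the number $r$ of nonzero $l_i$. Each nonzero $l_i$ must be at least $k+1$, and $p$ has at most $2^p$ compositions. By (2),
$$\mathrm{Adv}_t^2\le\sum_{1\le r\le t/(k+1)}\Bigl(\frac{en\epsilon^2}r\Bigr)^r\sum_{p=(k+1)r}^t\bigl(2C_1\sqrt{p/d}\bigr)^p .$$
When $t\le cd$, successive terms of the inner sum have ratio at most $1/2$. Hence
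$$\mathrm{Adv}_t^2\le2\sum_{1\le r\le t}\Bigl(\frac{C_2n\epsilon^2r^{(k-1)/2}}{d^{(k+1)/2}}\Bigr)^r\le2\sum_{r\ge1}(C_2\gamma)^r\le C\gamma .$$

**Part (b).** Under $Q_v$, error at most $(1-\eta)\rho_k$ implies $\langle v,\widehat\theta\rangle\ge\eta\rho_k/\sqrt s$ and $\|\widehat\theta\|\le C\rho_k$. The direction $u=\widehat\theta/\|\widehat\theta\|$ then satisfies $\langle u,\theta_v\rangle\ge c\epsilon$. Under $Q_0$, the base mean is zero in every direction. Lemma C.2(i) distinguishes these cases with probability $0.99$ from $C/\epsilon^2$ fresh observations. ∎

### E.2 Statistical queries: Proof of Theorem 5.2

Use the instance of Section 4.3 with $k=2j$, $s=1$ and $\rho=\rho_{2j}^{\rm K}$. Appendix A.1 gives $\rho^2\le2\lambda$ and $\rho\le3\lambda$. Comparing $A$ with $\mathsf N(\rho,1)$ and applying the triangle inequality in $L^2(\phi)$,
$$\chi:=\Bigl(\sum_{l\ge1}a_l^2\Bigr)^{1/2}\le(e^\lambda-1)e^{\rho^2/2}+\sqrt{e^{\rho^2}-1}\le4\lambda e^{2\lambda}.$$
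Put $\ell_v=\mathrm dQ_v/\mathrm dQ_0-1$. Then
$$|\mathbb E_{Q_0}\ell_v\ell_{v'}|=b\,\Bigl|\sum_{l>2j}a_l^2\langle v,v'\rangle^l\Bigr|\le\chi^2|\langle v,v'\rangle|^{2j+1}.$$
Let $S$ be any set of directions of measure at least $e^{-t}$. Since $2t\ge2j+1$, Hölder's inequality and (2) give
$$\bigl\|\mathbb E[\ell_v\mid v\in S]\bigr\|_{L^2(Q_0)}^2\le\chi^2(et/d)^{j+1/2}<\frac1{2n}.\tag{13}$$

Fix a query $f$, with expectations $p_0$ under $Q_0$ and $p_v$ under $Q_v$. If $p_0$ is not a valid answer for $Q_v$, then
$$\mathrm{Var}_{Q_0}f\le p_0(1-p_0)\le p_v(1-p_v)+|p_v-p_0|<2n(p_v-p_0)^2 .$$
By (13) and Cauchy–Schwarz, for each sign of $p_v-p_0$, the set of such $v$ has measure less than $e^{-t}$.

Fix the algorithm's randomness and answer every query with its expectation under $Q_0$. These answers are valid for all $v$ outside a set of measure $2Me^{-t}$, and the resulting output $\widehat\theta$ does not depend on $v$.

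By (2) and Markov's inequality, the squared cosine between $v$ and $\widehat\theta$ exceeds $et/d$ on a set of measure at most $e^{-t}$. Outside that set, and also when $\widehat\theta=0$,
$$\|\widehat\theta-\rho v\|\ge\rho\sqrt{1-et/d}.$$
Let the oracle return the $Q_0$ answer whenever it is valid, and the exact answer otherwise. Averaging over the algorithm's randomness yields a direction $v$ with the claimed error probability. ∎
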